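\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\limA}{\underleftrightarrow{\lim}\,\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ch}{\mathrm{Ch}^b}
\newcommand{\Ho}{\mathrm{Ho}^b}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}

\title{On the delooping of $K$-theory by Beilinson's category}
\author{Claude}
\date{Autonomous unpublished manuscript}

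\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Saito's theorem that the non-connective $K$-theory spectrum of any exact category is delooped by that of Beilinson's category of generalized Tate vector spaces.
Beilinson's category is defined by inverting reindexing maps.
Inverting only those that fix the index $0$ gives a category with an Eilenberg swindle, and inverting the others amounts to dividing by the derived category of the original exact category.
The theorem then follows from one application of the localization theorem for derived categories.
\end{abstract}

\section{Introduction}

Beilinson \cite{Be} attached to an exact category $\A$ an exact category $\limA$, whose objects are modelled on the space $k((t))$ with its chain of lattices $t^{-j}k[[t]]$.
Previdi conjectured (\cite{Pr1}, 5.1.7) that, under a hypothesis on $\A$, the Waldhausen space of $\limA$ deloops that of $\A$.
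Saito proved the following version of the conjecture, in which $\K$ denotes Schlichting's non-connective $K$-theory spectrum \cite{Sch06}.

\begin{thm}[Saito \cite{Sa}, 1.2]\label{main}
For every exact category $\A$ there is a homotopy equivalence of spectra $\K(\A)\xrightarrow{\sim}\Omega\K(\limA)$.
\end{thm}

The purpose of this article is to give a simpler proof, in the same generality.
In particular, $\A$ need not be idempotent complete.
The proof works directly with Beilinson's definition.
From $K$-theory it takes only the two general properties recalled in Theorem \ref{tool}, so it applies to any invariant that has them.

\subsection*{Relation to earlier work}

Saito's proof places $\limA$ in a category of ind-pro-objects and shows, by straightifying diagrams, that the embeddings $\A\into\Ind^a_{\mathbb N}\A$ and $\Pro^a_{\mathbb N}\A\into\limA$ are left $s$-filtering.
It applies Schlichting's theorem on quotients of exact categories \cite{Sch04} to both, with a further reduction when $\A$ is not idempotent complete.
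It then identifies the two quotients and contracts the $K$-theory of the ind- and pro-categories.
The same comparison of quotients appears in Braunling--Groechenig--Wolfson \cite{BGW1} and, for stable $\infty$-categories, in Hennion \cite{He}.
The argument below needs one fibration sequence.
It uses no ind- or pro-objects and no $s$-filtering embeddings, and so avoids the theory of \cite{Sch04} altogether.

The idea of passing through Tate objects with a chosen lattice is not new.
It underlies the index map of \cite{BGW2}, which is shown there to be an equivalence by comparison with Saito's.
The closest precedent is the Lattice--Tate sequence $\C\to\operatorname{Latt}(\C)\to\operatorname{Tate}(\C)$ of a stable $\infty$-category $\C$, studied by Calm\`es et al.\ in \cite{C2} and used for delooping in \cite{C4}; see also Efimov \cite{Ef}, Remark 6.6.
Our sequence \eqref{seq} has the same shape.
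Their sequence is built from $\Ind\C$ and $\Pro\C$, and to deduce Theorem \ref{main} from it one would still have to compare the derived category of $\limA$ with Tate objects in the derived category of $\A$.
Our contribution is to obtain the middle term by carrying out only part of Beilinson's localization.
The kernel and the swindle can then be read off from inequalities between maps $\Z\to\Z$.

\subsection*{Organization and conventions}

Section 2 recalls the definition of $\limA$ and describes its derived category.
Section 3 constructs a sequence of triangulated categories
\begin{equation}\label{seq}
D^b\A\xrightarrow{\ \iota\ }\LL\longrightarrow D^b(\limA),
\end{equation}
shows that it is exact, and contracts the $K$-theory of the middle term.
The appendix only checks that two descriptions of the exact structure of $\limA$ agree.

Exact categories are assumed small.
For an exact category $\E$ we write $\Ch\E$, $\Ho\E$ and $D^b\E$ for the category of bounded complexes, its homotopy category and the derived category.
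Up to homotopy, a bounded acyclic complex is an iterated cone of shifts of short exact sequences.
Hence $D^b\E$ is the Verdier quotient of $\Ho\E$ by the thick subcategory generated by the short exact sequences, viewed as three-term complexes.
For a chain map $f$ we put $\fib(f)=\operatorname{Cone}(f)[-1]$.

\section{Beilinson's category $\limA$}

\subsection{Definition of $\limA$}

Give $\Pi=\{(i,j)\in\Z^2\mid i\le j\}$ the componentwise order.
A functor $X:\Pi\to\A$ is \emph{admissible} if $X_{i,j}\to X_{i,k}\to X_{j,k}$ is short exact whenever $i\le j\le k$.
This forces $X_{i,i}=0$.
One may think of $X_{i,j}$ as $L_j/L_i$ for a chain of lattices $(L_j)$.
With levelwise exact sequences, the admissible functors form an exact category $\F=\operatorname{Fun}^a(\Pi,\A)$.

A nondecreasing map $\alpha:\Z\to\Z$ defines an exact endofunctor $X\mapsto X\alpha$ of $\F$ by $(X\alpha)_{i,j}=X_{\alpha(i),\alpha(j)}$, and $(X\alpha)\beta=X(\alpha\beta)$.
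If $\alpha\le\beta$, the structure maps of $X$ give a natural map $u_{X,\alpha,\beta}:X\alpha\to X\beta$.
Unlabelled arrows between reindexings of $X$ are always these maps.
For every $p\in\Z$ the sequence
\begin{equation}\label{cut}
X\min(\alpha,p)\into X\alpha\onto X\max(\alpha,p)
\end{equation}
is short exact.
Indeed, at $(i,j)$ it is one of the defining sequences of $X$ if $\alpha(i)\le p\le\alpha(j)$, and otherwise one map is an identity and the remaining term is zero.

Let $\Phi$ be the set of \emph{bicofinal} maps, that is, nondecreasing maps $\phi:\Z\to\Z$ with $\phi(i)\to\pm\infty$ as $i\to\pm\infty$.
Let $\Phi_0=\{\phi\in\Phi\mid\phi(0)=0\}$.

\begin{df}[Beilinson \cite{Be}, A.3]\label{def}
The exact category $\limA$ is obtained from $\F$ by inverting $u_{X,\phi,\psi}$ for all $X$ and all $\phi\le\psi$ in $\Phi$.
Its short exact sequences are those isomorphic to the image of a short exact sequence of $\F$.
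\end{df}

In \cite{Pr2} and \cite{Sa} the exact structure is described through ind-pro-objects; see the appendix.

\subsection{The derived category of $\limA$}

Let $\Psi$ be $\Phi$ or $\Phi_0$.
It is closed under composition and under $\max$, so it is directed.
For $\alpha,\beta\in\Psi$ the formula
\begin{equation}\label{chi}
\chi(i)=\min\{j\ge i\mid\beta(i)\le\alpha(j)\}
\end{equation}
defines an element $\chi\in\Psi$ with $\id\le\chi$ and $\beta\le\alpha\chi$.
Thus $\alpha\Psi$ is cofinal in $\Psi$.

Let $\C$ be one of $\F$, $\Ho\F$, $D^b\F$, and consider the maps $u_{X,\phi,\psi}$ with $X\in\C$ and $\phi\le\psi$ in $\Psi$.
We write $\C_\Psi$ for the localization at these maps in the first case, and for the Verdier quotient by the thick subcategory generated by their cones in the other two.
So $\F_\Phi=\limA$.
The next lemma is the usual calculus of fractions (compare \cite{Pr2}, Section 2), and we include the standard argument.

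\begin{lemma}\label{fractions}
The canonical map $\varinjlim_{\phi\in\Psi}\Hom_\C(X,Y\phi)\to\Hom_{\C_\Psi}(X,Y)$ is bijective.
\end{lemma}

\begin{proof}
Fix $X$ and call the left-hand side $h(Y)$.
By cofinality of $\psi\Psi$, the evident map $h(Y\psi)\to h(Y)$ is bijective for each $\psi\in\Psi$.
These bijections commute with the maps $h(u_{Y,\psi,\psi'})$, which are therefore bijective too.
In the triangulated cases $h$ is homological, so it vanishes on the thick subcategory in question.
In all cases, then, $h$ descends to $\C_\Psi$.
The inverse of the canonical map sends $g:X\to Y$ to $h(g)[\id_X]$.
\end{proof}

\begin{lemma}\label{derived}
The functor $(D^b\F)_\Phi\to D^b(\limA)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $X,Y\in\Ch\F$.
By Lemma \ref{fractions} for $\F$, their Hom complex over $\limA$ is the filtered colimit of the complexes $\Hom^\bullet_\F(X,Y\phi)$.
Taking $H^0$ and using Lemma \ref{fractions} for $\Ho\F$, we see that $(\Ho\F)_\Phi\to\Ho(\limA)$ is fully faithful.
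Its essential image is a triangulated subcategory containing $\limA$, so it is an equivalence.
Now divide the source by the short exact sequences of $\F$ and the target by their images, which up to isomorphism are all the short exact sequences of $\limA$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use Schlichting's $K$-theory of Frobenius pairs \cite{Sch06}, and only for pairs of the following kind.
An exact category $\E$ and a thick subcategory $\mathcal M\subset D^b\E$ give the Frobenius pair $\mathbf B$ formed by $\Ch\E$ and the complexes lying in $\mathcal M$.
Its derived category is $D\mathbf B=D^b\E/\mathcal M$, and its \emph{weak equivalences} are the chain maps invertible in $D\mathbf B$.
For $\mathcal M=0$ the spectrum $\K(\mathbf B)$ is $\K(\E)$.
A \emph{map} of such pairs is an additive functor on complexes that preserves degreewise split exact sequences, contractible complexes and the chosen subcategories.

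\begin{thm}[Schlichting \cite{Sch06}, Theorem 9; Waldhausen \cite{Wa}, Section 1.3]\label{tool}
\leavevmode
\begin{itemize}
\item[(1)] Let $\mathbf A\to\mathbf B\to\mathbf C$ be maps of Frobenius pairs.
Suppose that $D\mathbf A\to D\mathbf B$ is fully faithful, that $D\mathbf A\to D\mathbf C$ is zero, and that $D\mathbf B/D\mathbf A\to D\mathbf C$ is an equivalence.
Then $\K(\mathbf A)\to\K(\mathbf B)\to\K(\mathbf C)$ is a homotopy fibration.
\item[(2)] On the homotopy groups of $\K$, naturally weakly equivalent maps induce the same homomorphism, and $F\oplus G$ induces $F_*+G_*$.
\end{itemize}
\end{thm}

Put
\[
\LL=(D^b\F)_{\Phi_0},
\]
and let $\mathbf L$ be the Frobenius pair on $\Ch\F$ with this derived category.
Informally, we forget the chain of lattices except for $L_0$.
Note that $u_{X,\phi,\psi}$ is invertible in $\LL$ whenever $\phi\le\psi$ in $\Phi$ have the same value $m$ at $0$.
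Indeed, it equals $u_{X(\id+m),\,\phi-m,\,\psi-m}$.

For $A\in\A$ and $k\in\Z$, define $A^{(k)}\in\F$ by $A^{(k)}_{i,j}=A$ if $i<k\le j$ and $A^{(k)}_{i,j}=0$ otherwise, with identity maps between the copies of $A$.
Let $\delta\in\Phi$ be given by $\delta(0)=1$ and $\delta(i)=i$ for $i\ne0$.
Then $A^{(1)}\delta=A^{(0)}=A^{(0)}\delta$.
For $A\in\Ch\A$ we set
\[
\iota A=\fib\bigl(u_{A^{(1)},\id,\delta}:A^{(1)}\to A^{(0)}\bigr).
\]
This is a map of Frobenius pairs, and $(\iota A)_{0,n}=A$ for all $n\ge1$.
The point of the definition is that $\iota$ measures the effect of moving the lattice $L_0$.

\begin{lemma}\label{triangle}
Let $\alpha\le\beta$ be nondecreasing maps that agree away from $0$.
For $X\in\Ch\F$, the complex $\fib(X\alpha\to X\beta)$ is naturally quasi-isomorphic to $\iota(X_{\alpha(0),\beta(0)})$.
\end{lemma}

\begin{proof}
Put $p=\alpha(0)$ and $q=\beta(0)$.
Since $\min(\alpha,p)=\min(\beta,p)$, the sequences \eqref{cut} for $\alpha$ and $\beta$ have the same first term.
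So the fibre changes only by a natural quasi-isomorphism if we replace $\alpha,\beta$ by $\alpha'=\max(\alpha,p)$ and $\beta'=\max(\beta,p)$.
In the same way $\max(\alpha',q)=\max(\beta',q)$, so we may replace $\alpha',\beta'$ by $\min(\alpha',q)$ and $\min(\beta',q)$.
These two maps equal $p$ on negative integers and $q$ on positive integers, and at $0$ they equal $p$ and $q$ respectively.
The map of complexes has thus become $A^{(1)}\to A^{(0)}$ with $A=X_{p,q}$.
\end{proof}

\begin{lemma}\label{exact}
The functor $\iota:D^b\A\to\LL$ is fully faithful, and $\LL\to D^b(\limA)$ induces an equivalence $\LL/\iota(D^b\A)\xrightarrow{\sim}D^b(\limA)$.
\end{lemma}

\begin{proof}
Let $r:D^b\F\to D^b\A$ be the functor $X\mapsto X_{0,1}$, so that $r\iota=\id$.
Lemma \ref{triangle} for $\id\le\delta$ gives a natural map $\epsilon_X:\iota rX\to X$ in $D^b\F$ with cone $X\delta$.
Each $r(\epsilon_X)$ is invertible, because $r(X\delta)=X_{1,1}=0$.
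Each $\epsilon_{\iota A}$ is invertible, because $(\iota A)\delta$ is the fibre of the identity of $A^{(0)}$.
It follows that
\[
r:\Hom_{D^b\F}(\iota A,Y)\longrightarrow\Hom_{D^b\A}(A,Y_{0,1})
\]
is bijective: it is injective since $f\circ\epsilon_{\iota A}=\epsilon_Y\circ\iota r(f)$, and surjective since $r(\epsilon_Y\circ\iota g)=r(\epsilon_Y)\circ g$.
By Lemma \ref{fractions} we obtain
\[
\Hom_\LL(\iota A,\iota B)\cong\varinjlim_{\id\le\phi\in\Phi_0}\Hom_{D^b\A}\bigl(A,(\iota B)_{0,\phi(1)}\bigr)=\Hom_{D^b\A}(A,B).
\]
This bijection sends $\iota g$ to $g$, so $\iota$ is fully faithful.

By definition $\iota A$ vanishes in $(D^b\F)_\Phi$.
In view of Lemma \ref{derived}, it remains to show that $u_{X,\phi,\psi}$ is invertible in $\LL/\iota(D^b\A)$ for all $\phi\le\psi$ in $\Phi$.
Let $\alpha$ equal $\phi$ for $i\le0$ and $\psi$ for $i>0$, and let $\beta$ equal $\phi$ for $i<0$ and $\psi$ for $i\ge0$.
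Then $u_{X,\phi,\psi}$ factors as
\[
X\phi\to X\alpha\to X\beta\to X\psi.
\]
The outer maps are invertible in $\LL$, as $\phi(0)=\alpha(0)$ and $\beta(0)=\psi(0)$.
The fibre of the middle map lies in the image of $\iota$ by Lemma \ref{triangle}.
\end{proof}

Theorem \ref{tool}(1) now gives a homotopy fibration
\begin{equation}\label{fibration}
\K(\A)\longrightarrow\K(\mathbf L)\longrightarrow\K(\limA).
\end{equation}
The last step is an Eilenberg swindle.
Its model is the restricted product of countably many copies of a Tate space with respect to a chosen lattice.

\begin{lemma}\label{swindle}
The spectrum $\K(\mathbf L)$ is contractible.
\end{lemma}

\begin{proof}
Call a sequence $\alpha=(\alpha_n)_{n\ge0}$ in $\Phi_0$ \emph{null} if, for each $i$, we have $\alpha_n(i)=0$ for all but finitely many $n$.
Then
\[
X^\alpha=\bigoplus_{n\ge0}X\alpha_n
\]
is a finite sum at each $(i,j)$, and $X\mapsto X^\alpha$ is an exact endofunctor of $\F$.
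We claim that if $\alpha,\beta$ are null and $\alpha_n\le\beta_n$ for all $n$, then $X^\alpha\to X^\beta$ is invertible in $\LL$ for every $X\in\Ch\F$.

Let $\chi_n$ be given by \eqref{chi} for the pair $\alpha_n,\beta_n$.
For each $j$ we have $\chi_n(j)=j$ for all but finitely many $n$.
Hence $\chi=\max_n\chi_n$ is well defined.
Moreover $\chi(i)\le j$ for $i\ll0$, since only the finitely many exceptional $\chi_n$ need to be considered and each tends to $-\infty$.
Thus $\chi\in\Phi_0$, with $\id\le\chi$ and $\beta_n\le\alpha_n\chi$ for all $n$.
This gives maps
\[
X^\alpha\to X^\beta\to(X^\alpha)\chi\to(X^\beta)\chi.
\]
The composites of two consecutive maps are $u_{X^\alpha,\id,\chi}$ and $u_{X^\beta,\id,\chi}$, which are invertible in $\LL$.
So all three maps are invertible, and the claim follows.

Now let $\theta_n(i)=0$ for $|i|\le n$ and $\theta_n(i)=i$ for $|i|>n$, and put $RX=X^\theta$.
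For $\phi\le\psi$ in $\Phi_0$, the map $R(u_{X,\phi,\psi})$ is $X^{(\phi\theta_n)}\to X^{(\psi\theta_n)}$, which is invertible in $\LL$ by the claim.
Hence $R$ is a map $\mathbf L\to\mathbf L$.
Since $\theta_0=\id$, we have $RX=X\oplus X^{\theta'}$, where $\theta'_n=\theta_{n+1}$.
By the claim again, the natural maps $X^\theta\to X^{\max(\theta,\theta')}\leftarrow X^{\theta'}$ are weak equivalences.
Theorem \ref{tool}(2) gives $R_*=\id+R_*$ on the homotopy groups of $\K(\mathbf L)$, so these groups vanish.
\end{proof}

The middle term of \eqref{fibration} being contractible, we get $\K(\A)\xrightarrow{\sim}\Omega\K(\limA)$.
This proves Theorem \ref{main}.

\section*{Appendix: the two descriptions of the exact structure}

Let $\Ind^a$ and $\Pro^a$ denote the ind- and pro-objects whose structure maps are admissible monomorphisms and admissible epimorphisms, respectively.
A sequence of such objects is short exact if it is isomorphic to a levelwise short exact one.
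By Previdi (\cite{Pr2}, 5.8, 6.1), $X\mapsto(X_{\bullet,j})_j$ identifies $\limA$ with a full, extension-closed subcategory of $\Ind^a\Pro^a\A$, and \cite{Sa} uses the induced exact structure.
Short exact sequences of $\F$ are clearly exact in this sense.
For completeness we check the converse, using the five lemma and the $3\times3$ lemma (\cite{Bu}, 3.2, 3.6).

First let $\C$ be an exact category, and let $E=(X\into Y\onto Z)$ be short exact in $\Ind\C$, with $X=(X_j)_{j\ge0}$ and $Z=(Z_j)_{j\ge0}$ in $\Ind^a\C$.
Then $E$ is isomorphic to an ind-system of short exact sequences
\[
E_j=(X_{\phi(j)}\into Y_j\onto Z_j)
\]
in $\C$, with $\phi$ strictly increasing and with the given structure maps on the end terms.
To see this, write $E$ as a filtered system of short exact sequences $E^\lambda=(X^\lambda\into Y^\lambda\onto Z^\lambda)$, and start with $E_{-1}=0$.
Given $E_{j-1}\to E$, factor this map and $Z_j\to Z$ compatibly through some $E^\lambda$.
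Pull $E^\lambda$ back along $Z_j\to Z^\lambda$, and push it out along a map $X^\lambda\to X_{\phi(j)}$ over $X$, with $\phi(j)$ large.
This gives $E_{j-1}\to E_j\to E$.
The map $X_{\phi(j-1)}\to X_{\phi(j)}$ so obtained is the structure map, because $X_{\phi(j)}\to X$ is monic.
By the five lemma, $(E_j)_j\to E$ is an isomorphism.

Now let $E$ be short exact in $\Ind^a\Pro^a\A$, with end terms $X,Z\in\F$.
Taking $\C=\Pro^a\A$ above gives sequences $E_j$ for $j\ge0$.
The dual statement presents $E_0$ as a pro-system of short exact sequences $\overline E_i$ in $\A$, $i<0$, whose end terms run through cofinal subsystems of $X_{\bullet,\phi(0)}$ and $Z_{\bullet,0}$.
Put $E_i=\ker(E_0\onto\overline E_i)$ for $i<0$.
We obtain bicofinal maps $\phi,\psi$ and a chain of short exact sequences
\[
E_j=(X_{\bullet,\phi(j)}\into Y_j\onto Z_{\bullet,\psi(j)}),\qquad j\in\Z,
\]
linked by admissible monomorphisms.
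By the $3\times3$ lemma, $E_j/E_i$ is short exact, with end terms $(X\phi)_{i,j}$ and $(Z\psi)_{i,j}$.
It is a short exact sequence of $\A$, since $\A$ is an extension-closed exact subcategory of $\Pro^a\A$.
Thus $(E_j/E_i)_{i\le j}$ is a short exact sequence of $\F$.
By the five lemma each map $E_j\to(E_j/E_i)_i$ is an isomorphism of pro-objects, so the image of this sequence is isomorphic to $E$.

\end{document}
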